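\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\SG}{\mathfrak S}
\newcommand{\sg}{\mathfrak s}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}

\title{Asymptotic enumeration of labelled 6-connected graphs by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic number of labelled $k$-connected graphs of fixed orientable
genus $g$ is known for $k\le3$. We determine it for $k=6$, the highest
connectivity attained by infinitely many such graphs. For every $g\ge1$ the
number with $n$ vertices is asymptotic to
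$c_g\,\sigma_{14g-15}(n+2g-2)\,n!$, where $\sigma$ is a divisor sum and $c_g$
is an explicit rational number. We also count these graphs by vertices and
edges, for every possible number of edges.
\end{abstract}

\section{Introduction}

Labelled planar graphs were counted asymptotically by Bender, Gao and
Wormald~\cite{BGW} in the 2-connected case and by Gim\'enez and Noy~\cite{GN}
in general. Bender and Gao~\cite{BG} and, independently, Chapuy, Fusy,
Gim\'enez, Mohar and Noy~\cite{CFGMN} carried these results over to every
fixed genus. By \cite[Theorem~2]{BG}, for $0\le k\le3$ the number of labelled
$k$-connected graphs with $n$ vertices that embed in the orientable surface of
genus $g$ is asymptotic to
\begin{equation}\label{old}
C_{g,k}\,n^{5g/2-7/2}x_k^{-n}\,n!,
\end{equation}
and there are companion formulas by vertices and edges. Later papers deal with
sparse graphs~\cite{KMS} and with growing genus~\cite{McS}, but we know of no
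formula for $k>3$ that holds in every genus. Euler's formula permits infinite
families only for $k\le6$. We settle the case $k=6$ and find that the answer
does not have the form (\ref{old}). We do not settle $k=4$ or $k=5$.

On the torus the graphs in question are 6-regular triangulations, which were
described by Altshuler~\cite{Alt} and Negami~\cite{Neg}. For $g\ge2$ the
closest earlier work concerns triangulations in which the degrees other than~6
are prescribed. Thurston~\cite{Thu} encoded such triangulations of the sphere
by points of a lattice over the Eisenstein integers. Engel and
Smillie~\cite{ES} deduced that a weighted count of the spherical triangulations
with $2N$ faces and no degree above 6 is a multiple of $\sigma_9(N)$; see
also~\cite{EGS}. In arbitrary genus, Engel~\cite{Eng} proved that the
generating functions are quasimodular forms, and Nguyen~\cite{Ngu} and Koziarz
and Nguyen~\cite{KN} obtained asymptotics for the number with \emph{at most}
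$N$ faces. We use Thurston's encoding. What we add is an asymptotic formula
for each individual number of edges, which allows nontriangular faces and comes
with control of the face-width. That control lets us pass from maps to graphs.

\begin{defn}[Maps]
A \emph{map} is a connected graph, possibly with loops and multiple edges,
embedded in a closed oriented surface so that every face is an open disc. Our
maps are unrooted and are identified under orientation-preserving
homeomorphisms.
\begin{itemize}
\item A map is \emph{admissible} if all vertices have degree at least 6 and
all faces have degree at least 3.
\item It is \emph{principal} if all vertices have degree 6 or 7 and all faces
have degree 3 or 4.
\item Its \emph{face-width} is the least number of points in which a
non-contractible closed curve meets the graph.
\end{itemize}
\end{defn}

\begin{defn}[Counting Functions]
Let $W_g(n,m)$ be the sum of $1/|\Aut M|$ over the admissible maps $M$ of genus
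$g$ with $n$ vertices and $m$ edges. Thus $2mW_g(n,m)$ counts rooted maps. As
in~\cite{BG}, $G_g(n,m;k)$ counts the labelled simple $k$-connected graphs with
$n$ vertices and $m$ edges that embed in the orientable surface of genus $g$,
and $G_g(n;k)=\sum_mG_g(n,m;k)$.
\end{defn}

The \emph{deficiency} of a map is $j=3n+6g-6-m$. Euler's formula gives
\begin{equation}\label{euler}
\sum_{\text{faces }f}(\deg f-3)=j,\qquad
\sum_{\text{vertices }x}(\deg x-6)=12(g-1)-2j.
\end{equation}
Hence an admissible map has $0\le j\le6g-6$. Let $\chi(\ell)=0,1,-1$ for
$\ell\equiv0,1,2\pmod 3$, and put
$$
d=14(g-1)-j,\qquad \sigma_a(N)=\sum_{\ell\mid N}\ell^a,\qquad
\Phi_j(m)=\sum_{\ell\mid m,\ 3\nmid\ell}\chi(\ell)^j\ell^{1-d}.
$$

\begin{thm}[Admissible Maps]\label{Thm:maps}
Fix $g\ge2$ and $0\le j\le6g-6$, and let $n\to\infty$ with $m=3n+6g-6-j$.
\begin{itemize}
\item[(i)] There are constants $a_{g,j}$ and $b_{g,j}$ such that
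$$
W_g(n,m)\sim\Bigl(a_{g,j}\,\Phi_j(m)+b_{g,j}\,\sigma_{1-d}(m/3)\Bigr)\,m^{d-1}.
$$
The first term is absent if $j=0$ and the second is absent if $0<j<6g-6$. The
factor in parentheses lies between two positive constants.
\item[(ii)] For every $\epsilon>0$ there is $\delta>0$ such that, for large
$n$, the principal maps of face-width at least $\delta\sqrt n$ contribute at
least $(1-\epsilon)W_g(n,m)$.
\end{itemize}
\end{thm}

\begin{thm}[Highly Connected Graphs]\label{Thm:graphs}
Fix $g\ge1$. Parts (i) and (ii) remain true if only graphs of genus exactly $g$
are counted.
\begin{itemize}
\item[(i)] {\bf(vertices and edges)} We have $G_g(n,m;6)=0$ unless
$3n\le m\le3n+6g-6$. For $g\ge2$ and every $m$ in this range,
$$
\frac{G_g(n,m;6)}{n!}\sim
\frac12\Bigl(a_{g,j}\,\Phi_j(m)+b_{g,j}\,\sigma_{1-d}(m/3)\Bigr)\,m^{d-1}.
$$
\item[(ii)] {\bf(vertices only)} There is a positive rational number $c_g$ such
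that
$$
\frac{G_g(n;6)}{n!}\sim c_g\,\sigma_{14g-15}(n+2g-2).
$$
We have $c_1=1/12$ and $c_2=22/6^{13}$. For all $g\ge2$, with $d=14(g-1)$,
\begin{equation}\label{cg}
c_g=\frac{d}{6^d|B_d|}\left|\int_{\Mbar_g}(1+\lambda_1+\dots+\lambda_g)
\exp\Bigl(\sum_{i\ge1}\frac{1^i+2^i+\dots+5^i}{i}\,\kappa_i\Bigr)\right|.
\end{equation}
Here $B_d$ is a Bernoulli number and $\lambda_i,\kappa_i$ are Mumford's classes
on the moduli space $\Mbar_g$ of stable curves.
\item[(iii)] {\bf(higher connectivity)} If $k\ge7$ and $n>12(g-1)$, then
$G_g(n;k)=0$.
\end{itemize}
\end{thm}

\noindent{\bf Remark (Fluctuations)}.
For $g\ge2$ the ratio $G_g(n;6)/(c_g\,n^{14g-15}\,n!)$ has lower limit 1 and
upper limit $\zeta(14g-15)$. Thus no formula like (\ref{old}) can hold.

\smallskip\noindent{\bf Remark (Minimum Degree)}.
Our upper bounds use only that the graph is connected and has minimum degree
at least 6. So (i) and (ii) also hold for such graphs, and for 6-edge-connected
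graphs.

\medskip
Here is the plan of the proof.
\begin{description}
\item[Section~\ref{Sec:Enc}:] Admissible maps are encoded by lattice points on
finitely many quadrics.
\item[Section~\ref{Sec:Tools}:] We count these points in bounded regions by the
circle method and bound the number of the others.
\item[Sections~\ref{Sec:Maps} and \ref{Sec:FW}:] We prove
Theorem~\ref{Thm:maps} and show that large face-width forces 6-connectivity.
\item[Sections~\ref{Sec:Graphs} and \ref{Sec:cg}:] We deduce
Theorem~\ref{Thm:graphs} and evaluate $c_g$.
\item[Section~\ref{Sec:Rem}:] We discuss the cases that are left.
\end{description}

\section{Encoding Admissible Maps}\label{Sec:Enc}

In Sections~\ref{Sec:Enc}--\ref{Sec:Maps} we fix $g\ge2$ and $j$, so that
$d\ge8(g-1)$. We write $N=m/3$. Implied constants do not depend on $m$.

Let $\omega=e^{i\pi/3}$, $\E=\Z[\omega]$ and $\theta=\sqrt{-3}$. The points of
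$\E$ are the vertices of a tiling of $\C$ by unit triangles, and the other
points of $\theta^{-1}\E$ are the centres of the triangles. The group $\Gamma$
of motions $z\mapsto\omega^az+b$ with $b\in\E$ acts simply transitively on the
directed edges of the tiling. For $a,b\in\C$ put
$$
a\cdot b=\operatorname{Re}(\bar ab),\qquad
a\wedge b=\tfrac{2}{\sqrt3}\operatorname{Im}(\bar ab).
$$
Then $\wedge$ is a perfect $\Z$-valued pairing on $\E$.

Let $M$ be admissible. Fill each face of degree $k$ with $k$ isosceles
triangles of base 1 and apex angle $2\pi/3$, whose apices meet at the centre of
the face. This gives a flat surface $X$ of area $\sqrt3\,m/6$. The angle around
a vertex of degree $k$ is $k\pi/3$, and the angle around the centre of a face
of degree $k$ is $2k\pi/3$. Let $\Sigma$ be the set of \emph{cone points},
where this angle exceeds $2\pi$, and let $s=|\Sigma|$. The surface $X-\Sigma$
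has charts which carry $M$ to the tiling, and the changes of chart lie in
$\Gamma$. By (\ref{euler}),
\begin{equation}\label{s}
1\le s\le12(g-1)-j,
\end{equation}
with equality on the right exactly when $M$ is principal.

We consider triangulations of $X$ by geodesic segments with vertex set
$\Sigma$. Each has $t=4g-4+2s$ triangles. Such a triangulation is
\emph{Delaunay} if, for each triangle, its inclusion in $X$ extends to a local
isometry from its open circumdisc into $X-\Sigma$. We use the following facts
\cite{MS,BS}.
\begin{itemize}
\item The Delaunay triangulations are the ones obtained by triangulating the
cells of a canonical decomposition of $X$ into convex polygons inscribed in
circles.
\item A triangulation is Delaunay if and only if the two angles opposite each
edge have sum at most $\pi$. The canonical decomposition is then obtained by
erasing the edges where equality holds.
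\end{itemize}

\begin{defn}[Schemes]
A \emph{presentation} of $M$ is a geodesic triangulation as above, together
with a numbering of its triangles, a marked side of each triangle, and a chart
on each triangle given up to translation by $\E$.
\begin{itemize}
\item Each side $e$ of a triangle, directed counterclockwise, has a
\emph{period} $v(e)\in\theta^{-1}\E$, namely its vector in the chart. If
$\bar e$ is the side glued to $e$, then $v(\bar e)=-\rho(e)v(e)$ for a sixth
root of unity $\rho(e)$.
\item The \emph{scheme} $S$ of the presentation consists of the gluing pattern,
the numbers $\rho(e)$, the class of each corner in $\theta^{-1}\E/\E$, and the
cone angles. It is \emph{principal} if $M$ is.
\end{itemize}
\end{defn}

There are finitely many schemes. Fix one of them. Let $V$ be the complex vector
space of functions $v$ on the sides that sum to zero around each triangle and
satisfy $v(\bar e)=-\rho(e)v(e)$. Put $\|v\|=\max|v(e)|$. Let $\Lambda\subset V$
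be the lattice of $\E$-valued functions. Let $A$ be the set of $v\in V$ for
which each $v(e)$ is congruent modulo $\E$ to the class of the head of $e$
minus the class of its tail. This is a coset of $\Lambda$, and
$3A\subset\Lambda$. Define
$$
Q(v)=\frac12\sum_{\text{triangles}}v(e_1)\wedge v(e_2),\qquad
B(v,y)=Q(v+y)-Q(v)-Q(y),
$$
where $e_1,e_2$ are consecutive sides of the triangle. Note that
$Q(zv)=|z|^2Q(v)$ for $z\in\C$.

If all triangles of $v$ are positively oriented, they glue to a flat surface
$X(v)$. Its cone angles are continuous in $v$ and are fixed modulo $2\pi$ by
$\rho$. Hence the set $U$ of those $v$ for which they equal the angles recorded
in $S$ is an open cone. It is a union of components of the set where all
triangles are positively oriented.

For $v\in U$, let $\psi(v)$ be the reciprocal of the number of Delaunay
triangulations of $X(v)$ if the given triangulation is one of them. In all
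other cases let $\psi(v)=0$. The angle condition at an edge is a condition on
the sign of the in-circle determinant, which is a homogeneous quartic in $v$.
Therefore $\psi$ is invariant under scaling, and it is locally constant off the
zero set of a nonzero homogeneous polynomial. For this polynomial take the
product of the areas of the triangles and of those in-circle determinants that
do not vanish identically.

\begin{lemma}\label{Lemma:enc}
With $S$ running over the schemes of genus $g$ and deficiency $j$,
\begin{equation}\label{enc}
W_g(n,m)=\sum_S\frac1{t!\,18^t}\sum_{v\in A,\ Q(v)=N}\psi(v).
\end{equation}
Moreover $\dim V=d$ if $S$ is principal, and $\dim V\le d-1$ otherwise.
\end{lemma}

\begin{proof}
The periods of a presentation lie in $A\cap U$, and comparing areas gives
$Q(v)=m/3$. Conversely, let $v\in A\cap U$. Place each triangle in $\C$ with
its corners in the prescribed classes. The gluing maps then lie in $\Gamma$, so
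the tiling pulls back to a map on $X(v)$. The classes and the cone angles
determine its vertex degrees other than 6 and its face degrees other than 3.
Hence it is admissible, with deficiency $j$ and $3Q(v)$ edges. Thus the pairs
$(S,v)$ with $v\in A\cap U$ correspond to the isomorphism classes of presented
maps. Each triangulation underlies $t!\,3^t6^t$ presentations, and $\Aut M$
acts freely on presentations. This gives (\ref{enc}).

The space $V$ is defined by $t$ equations in $3t/2$ unknowns. In a linear
relation among the equations, the coefficients of adjacent triangles differ by
the factor $\rho(e)$. So there is at most one relation up to scaling, and there
is one only if every loop in $X-\Sigma$ has trivial rotation. In that case all
cone angles are multiples of $2\pi$, so $S$ is not principal, $s\le2g-2$ by
Gauss--Bonnet, and $\dim V\le4g-3\le d-1$. Otherwise $\dim V=t/2=2g-2+s$, and
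we apply (\ref{s}).
\end{proof}

\begin{lemma}\label{Lemma:lattice}
Let $S$ be principal and let $\Lambda^*=\{v:B(v,\Lambda)\subset\Z\}$.
\begin{itemize}
\item[(a)] $Q(\Lambda)\subset\Z$, $A\subset\Lambda^*$, and $Q-N$ is
integer-valued on $A$.
\item[(b)] $B$ is nondegenerate, and $\Lambda^*/\Lambda\cong(\Z/3)^\nu$ with
$\nu\le j$.
\item[(c)] $A=\Lambda$ if $j=0$, and $A\ne\Lambda$ if $0<j<6g-6$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $v\in A\cap U$ the number $3Q(v)$ counts the edges of a map of
deficiency $j$, so it is congruent to $-j$, and hence to $m$, modulo 3. The
open cone $U$ meets every residue class of $A$ modulo $q\Lambda$, for every
$q$. Since $Q-N$ is a polynomial with rational coefficients, it is integral on
all of $A$. Taking differences gives $B(v,y)+Q(y)\in\Z$ for $v\in A$ and
$y\in\Lambda$, and then $B(\Lambda,\Lambda)\subset\Z$. Now $2Q(y)=B(y,y)$ and
$3B(v,y)=B(3v,y)$ are integers, so $Q(y)$ and $B(v,y)$ are integers.

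(b) Let $X^\circ=X-\Sigma$, and let $L$ be the local system on $X^\circ$ with
fibre $\E$ and transition maps $\rho(e)$. The open edges and triangles
partition $X^\circ$, and the equations defining $\Lambda$ are the cocycle
conditions. Thus $\Lambda=H^1_c(X^\circ;L)$. A cocycle $v$ is represented on
each triangle by the differential of the affine map with periods $v$. The
integral of the square of this form, with coefficients multiplied by $\wedge$,
is $2Q(v)$. So $B$ is the cup product pairing, and Poincar\'e duality
identifies $H^1(X^\circ;L)$ modulo torsion with
$\operatorname{Hom}(\Lambda,\Z)$. A small circle around $p\in\Sigma$ has first
cohomology $\E/(\rho_p-1)\E$, where $\rho_p$ is the rotation around $p$. Hence
there is an exact sequence
$$
H^1_c(X^\circ;L)\longrightarrow H^1(X^\circ;L)\longrightarrow
\bigoplus_{p\in\Sigma}\E/(\rho_p-1)\E .
$$
At a vertex of degree 7, $\rho_p-1=\omega-1$ is a unit. At the centre of a
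quadrilateral, $\rho_p-1=\omega^2-1$ has norm 3. The last group is therefore
$(\Z/3)^j$. It follows that the cokernel of the map
$\Lambda\to\operatorname{Hom}(\Lambda,\Z)$ given by $B$ is a subquotient of
$(\Z/3)^j$.

(c) If $j=0$, all corners have class zero. If $0<j<6g-6$, then $\Sigma$
contains both vertices and face centres. Some edge of the triangulation joins
a vertex to a face centre, and its period is not in $\E$.
\end{proof}

\section{Some Counting Lemmas}\label{Sec:Tools}

Write $\ee(x)=e^{2\pi ix}$. For a principal scheme, define
$$
\sg(q)=q^{-2d}\sum_{\substack{a\bmod q\\(a,q)=1}}\ \sum_{v\in A/q\Lambda}
\ee\Bigl(\frac{a(Q(v)-N)}{q}\Bigr),\qquad \SG(m)=\sum_{q\ge1}\sg(q).
$$

\begin{lemma}\label{Lemma:series}
We have $\sg(q)\ll q^{1-d}$, and $\SG(m)$ lies between two positive constants.
Let $L_j=\sum_{3\nmid\ell}\chi(\ell)^j\ell^{-d}$. Then
$$
\SG(m)=\begin{cases}
\Phi_j(m)/L_j&\text{if }A\ne\Lambda,\\[2pt]
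(1-\gamma)\,\Phi_j(m)/L_j+\gamma\,\sigma_{1-d}(N)/\zeta(d)&\text{if }A=\Lambda,
\end{cases}
$$
where $\gamma=\pm3^{\nu/2}$ depends only on the scheme and equals 1 if $j=0$.
\end{lemma}

\begin{proof}
The function $\sg$ is multiplicative, so we evaluate it at $q=p^k$, $k\ge1$.
Let $r_q(m)=\sum_{\ell\mid(q,m)}\ell\,\mu(q/\ell)$ be Ramanujan's sum and let
$\mathcal G(a,q)=\sum_{y\in\Lambda/q\Lambda}\ee(aQ(y)/q)$.

\smallskip\noindent{\bf Case 1 ($p\ne3$)}.
The lattice $\Lambda\otimes\Z_p$ is unimodular, so it contains a vector $y$
with $Q(y)$ a unit. The span of $y$ and $\omega y$ has Gram determinant
$3Q(y)^2$. It therefore splits off, and its orthogonal complement is again
unimodular and stable under $\omega$. By induction,
$Q=\sum_{i=1}^d\epsilon_i|z_i|^2$ over $\Z_p$ with units $\epsilon_i$. The
Gauss sum of a unit multiple of $|z|^2$ on $\E/q\E$ is $\chi(q)q$. As
$d\equiv j\pmod2$, we get $\mathcal G(a,q)=\chi(q)^jq^d$. The map $v\mapsto3v$
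is a bijection from $A/q\Lambda$ to $\Lambda/q\Lambda$, and
$9(Q(v)-N)=Q(3v)-3m$. Hence
$$
\sg(q)=\chi(q)^jq^{-d}r_q(m).
$$
The sum of these terms over all $q$ prime to 3 is $\Phi_j(m)/L_j$.

\smallskip\noindent{\bf Case 2 ($p=3$ and $A\ne\Lambda$)}.
Fix $v_0\in A$. Since $v_0\notin\Lambda$, some $y'\in\Lambda^*$ has
$B(v_0,y')\notin\Z$. Then $y=3y'$ lies in $\Lambda$ and
$B(y,\Lambda)\subset3\Z$. Thus $3\mid Q(y)$, and
$B(v,y)\equiv B(v_0,y)\not\equiv0\pmod3$ for all $v\in A$. Replacing $v$ by
$v+(q/3)y$ multiplies the inner sum in $\sg(q)$ by a cube root of unity other
than~1. So $\sg(q)=0$.

\smallskip\noindent{\bf Case 3 ($p=3$ and $A=\Lambda$)}.
Now $j$ is $0$ or $6g-6$, so $d$ is even and $N$ is an integer. The splitting
of Case~1, carried out over $\mathbb Q$, shows that $\det B$ is $3^d$ times a
square. Hence $\det B=+3^\nu$ and $\nu$ is even. Over $\Z_3$ we may write
$$
Q=\sum_{i\le2d-\nu}\epsilon_ix_i^2+3\sum_{i>2d-\nu}\epsilon_ix_i^2,
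$$
where the $\epsilon_i$ are units whose product is a square. Let $\epsilon'$ be
the product of the last $\nu$ of them. For $3\nmid a$, the classical Gauss sum
$\sum_{x\bmod3^k}\ee(ax^2/3^k)$ equals $3^{k/2}$ for even $k$ and
$i\chi(a)3^{k/2}$ for odd $k$. Multiplying these values gives
$$
\mathcal G(a,3^k)=\gamma\,3^{kd},\qquad
\gamma=\chi(\epsilon')(-3)^{\nu/2}.
$$
Thus $\sg(3^k)=\gamma\,3^{-kd}r_{3^k}(N)$. The formula for $\SG$ follows from
$\sum_{q\ge1}q^{-d}r_q(N)=\sigma_{1-d}(N)/\zeta(d)$.

\smallskip
Finally, $\Phi_j(m)\ge2-\zeta(7)>0$. In Case~3 we have
$|\gamma|\le3^{3(g-1)}$ and $d\ge8(g-1)$, so the factor
$1+\sum_{k\ge1}\sg(3^k)$ exceeds $1/2$. The upper bounds are clear.
\end{proof}

Let $dv$ be the Lebesgue measure on $V$ that gives $\Lambda$ covolume~1. Define
a measure $J$ on the quadric $Q=1$ by
$$
J(\Psi)=\frac{d}{dx}\int_{0<Q(v)\le x}\Psi(v)\,dv\,\bigg|_{x=1}.
$$
The next lemma is a standard instance of the circle method \cite{Dav}. We
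include the proof because we need it for cosets and with weights.

\begin{lemma}\label{Lemma:circle}
Let $S$ be principal, and let $\Psi$ be a smooth real function with compact
support in $\{Q>0\}$. Then
$$
\sum_{v\in A,\ Q(v)=N}\Psi\bigl(v/\sqrt N\bigr)
=\bigl(\SG(m)J(\Psi)+o(1)\bigr)N^{d-1}.
$$
\end{lemma}

\begin{proof}
Put $P=\sqrt N$ and $F(\alpha)=\sum_{v\in A}\Psi(v/P)\,\ee(\alpha(Q(v)-N))$. The
left side is $\int_0^1F(\alpha)\,d\alpha$. We have
$$
|F(\alpha)|^2\le\sum_{y\in\Lambda}\Bigl|\sum_{v\in A}
\Psi\bigl((v+y)/P\bigr)\Psi(v/P)\,\ee\bigl(\alpha B(v,y)\bigr)\Bigr|.
$$
Let $h_1,\dots,h_{2d}$ be the values of $B(\cdot,y)$ on a basis of $\Lambda$.
These integers determine $y$, and the inner sum vanishes unless all
$|h_i|\le CP$, for a constant $C$. Write $\langle x\rangle$ for the distance
from $x$ to $\Z$. Summation by parts bounds the inner sum by
$O\bigl(N^d\prod_i(1+P\langle\alpha h_i\rangle)^{-2}\bigr)$. Hence
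$$
|F(\alpha)|\ll P^d\Bigl(\sum_{|h|\le CP}(1+P\langle\alpha h\rangle)^{-2}\Bigr)^d.
$$
By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le2CP$ and
$|\beta|\le1/(2CPq)$. If $q\nmid h$, then
$\langle\alpha h\rangle\ge\langle ah/q\rangle/2$, and these $h$ contribute
$O(1)$ to the last sum. If $q\mid h$, then $\langle\alpha h\rangle=|\beta h|$,
and these $h$ contribute $O(\min\{P/q,\,1/(Pq|\beta|)\})$. This minimum is
bounded below by a positive constant. Therefore
$$
|F(\alpha)|\ll N^dq^{-d}(1+N|\beta|)^{-d}.
$$
So, for fixed $R$, the $\alpha$ outside the arcs $q\le R$, $|\beta|\le R/N$
contribute $O(R^{2-d}N^{d-1})$. On those arcs, split $A$ into classes modulo
$q\Lambda$ and replace the resulting Riemann sums by integrals. The arcs
contribute
$$
N^{d-1}\Bigl(\sum_{q\le R}\sg(q)\int_{-R}^R\int_V\Psi(v)\,
\ee\bigl(x(Q(v)-1)\bigr)\,dv\,dx+o(1)\Bigr).
$$
Let $R\to\infty$. The sum tends to $\SG(m)$ uniformly in $m$. The image of
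$\Psi\,dv$ under $Q$ has a smooth compactly supported density, so the integral
tends to $J(\Psi)$ by Fourier inversion.
\end{proof}

The support of $\psi$ on the quadric need not be bounded, so we also need a
bound for large $v$. The idea that long Delaunay edges cross flat cylinders is
due to Masur and Smillie~\cite{MS}. We need a version that holds for each $m$
separately.

\begin{lemma}\label{Lemma:tail}
For a scheme $S$, let $\mathcal D=\{v\in A:Q(v)=N,\ \psi(v)>0\}$.
\begin{itemize}
\item[(a)] $|\mathcal D|\ll m^{\dim V-1/2}$.
\item[(b)] If $S$ is principal, the number of $v\in\mathcal D$ with
$\|v\|>K\sqrt m$ is $O(K^{-2}m^{d-1})$, uniformly for $K$ larger than some
constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in\mathcal D$. We first describe $X=X(v)$ and then count.

\smallskip\noindent{\bf Large circumdiscs:}
Take a triangle with open circumdisc $D$, of centre $0$ and radius $R$, and let
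$\phi:D\to X-\Sigma$ be the local isometry. Recording also the image of the
direction $1$ lifts $\phi$ to a map $\tilde\phi$ into the six-sheeted cover of
$X-\Sigma$ formed by the edge directions of the tiling. This cover has area
$\sqrt3\,m$. Call $b\ne0$ a \emph{shift} if $\tilde\phi(z+b)=\tilde\phi(z)$ for
some $z\in D\cap(D-b)$. The equation then holds on all of this convex set. If
$R>\sqrt m$, then $\tilde\phi$ is not injective on the concentric disc of
radius $\sqrt m$, so there is a shift with $|b|\le2\sqrt m$.

Let $p$ be a corner of the triangle and $b$ a shift. If $p\pm b$ were in $D$,
then $\phi$ would map it to a cone point, by continuity. So $|p\pm b|\ge R=|p|$,
which says that $|p\cdot b|\le|b|^2/2$. Hence every side $h$ of the triangle,
viewed as a vector, satisfies
\begin{equation}\label{twist}
|h\cdot b|\le|b|^2,
\end{equation}
and every corner is within $|b|$ of one of the two \emph{poles} $\pm iRb/|b|$.
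Two corners share a pole. So, whatever $R$ is, the triangle has a side of
length at most $4\sqrt m$.

\smallskip\noindent{\bf Rings:}
Choose $T$ with $4\sqrt m\le T\ll\sqrt m$ such that no side has length in
$(T,(t+4)T]$. Call a side \emph{long} if its length exceeds $T$, and
\emph{short} otherwise. Every triangle has zero or two long sides. Gluing along
the long sides gives closed bands of triangles, which we call \emph{rings}.

Develop a ring into the plane, directing all its long sides from one boundary
to the other. Consecutive long sides differ by a short vector, so a full turn
changes a long side $h$ by at most $tT<|h|$. A nontrivial rotation in $\Gamma$
changes $h$ by at least $|h|$. Hence a full turn is a translation by some
$w\in\E$. This $w$ is the sum of the short sides along either boundary.

Take a triangle of the ring, a long side $h$ of it, and a shift $b$ with
$|b|\le2\sqrt m\le T/2$. The ends of $h$ are near opposite poles, so its
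midpoint $z$ has $|z|\le|b|$. The segment $[z,z+b]$ maps to a closed geodesic
whose distance from $\Sigma$ is at least $R-T>T$. This geodesic meets no short
side, so it winds around the ring, say $k\ge1$ times, and $b=\pm kw$. It
follows that $w\ne0$, that $|w|\le T/2$, and that $w$ is itself a shift.

With $w$ suitably directed, the ring contributes $w\wedge h+O(T^2)$ to $Q(v)$,
and this contribution lies in $[0,N]$. Together with (\ref{twist}) this gives
\begin{equation}\label{ring}
|w\cdot h|\le|w|^2,\qquad|w\wedge h|\ll m,\qquad|w|\,|h|\ll m.
\end{equation}

Suppose there are $c$ rings. They contain $c$ disjoint simple closed geodesics.
Each component of the complement of these geodesics contains a cone point, so
it has negative Euler characteristic by Gauss--Bonnet. Hence $c\le3g-3$.

\smallskip\noindent{\bf Proof of (a):}
There are boundedly many choices for the set of long sides, so we fix it. If
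$c=0$, then $\|v\|\ll\sqrt m$, and $Q(v)=N$ is a nontrivial polynomial equation
in $2\dim V$ integer variables. This gives (a), and (b) does not concern
such~$v$.

Let $c\ge1$. For the $i$th ring, choose a long side $h_i$ and regard its
translation $w_i$ as a linear form on $V$. Let $\eta_i\in\Lambda$ be equal to
$1$ on the long sides of this ring, in its development, and to $0$ on all other
sides. Then $w_i(\eta_k)=0$ for all $i,k$, and
\begin{equation}\label{eta}
Q\Bigl(y+\sum_iu_i\eta_i\Bigr)=Q(y)+\sum_iw_i(y)\wedge u_i
\qquad(y\in V,\ u_i\in\C).
\end{equation}
Write $v=v'+\sum u_i\eta_i$, where $u_i\in\E$ and each $v'(h_i)$ is a fixed
representative of its class modulo $\E$. Then $\|v'\|\ll\sqrt m$, and $v'$ lies
in a fixed coset $A'$ of the lattice
$\Lambda'=\{y\in\Lambda:y(h_i)=0\text{ for all }i\}$. This lattice has rank
$\dim V-c$ over $\E$. With $w_i=w_i(v')$, (\ref{ring}) and (\ref{eta}) give
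\begin{equation}\label{cond}
|w_i\cdot u_i|\ll|w_i|^2,\qquad|w_i\wedge u_i|\ll m,\qquad
\sum_iw_i\wedge u_i=N-Q(v').
\end{equation}
Let $k_i$ be the largest integer dividing $w_i$ in $\E$, so that
$k_i\ll\sqrt m$. The number $w_i\wedge u_i$ is a multiple of $k_i$. Each of its
values arises from $O(k_i)$ choices of $u_i$, since these are spaced
$|w_i|/k_i$ apart on a segment of length $O(|w_i|)$. Thus, given $v'$, there
are $O(m)$ choices for each of $u_2,\dots,u_c$ and then $O(k_1)$ choices for
$u_1$. There are $O(m^{\dim V-c})$ choices for $v'$, and (a) follows.

\smallskip\noindent{\bf Proof of (b):}
Number the rings so that the first contains a side longer than $K\sqrt m$. Then
$|w_1|\ll\sqrt m/K$ by (\ref{ring}).

Let $H$ be the complex span of the $\eta_i$. By (\ref{eta}), $H^\perp$ is the
common kernel of the $w_i$, and it contains $H$. Since $B$ is nondegenerate, it
induces a nondegenerate form on $H^\perp/H$, whose dimension is
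$d-2c\ge2(g-1)>0$. So we can fix $y\in\Lambda'$ with $Q(y)\ne0$ and $w_i(y)=0$
for all $i$.

Split $A'$ into progressions $v'+\Z y$. All the $w_i$ are constant on each of
them. The complex linear form $w_1$ is not zero on $\Lambda'$. So, for a given
$w$, there are $O(m^{d-c-3/2})$ progressions on which $w_1=w$ and which contain
a point $v'$ with $\|v'\|\ll\sqrt m$. Fix one of them, and fix
$u_2,\dots,u_c$ in one of $O(m^{c-1})$ ways.

The last condition in (\ref{cond}) now prescribes $Q(v'+xy)-N$ modulo $k=k_1$.
This is a quadratic polynomial in $x$ with integer coefficients and leading
coefficient $Q(y)$. If $x_1<x_2<x_3$ are solutions of the congruence, then
$$
k\mid Q(y)(x_2-x_1)(x_3-x_1)(x_3-x_2),
$$
so $x_3-x_1\gg k^{1/3}$. Hence there are $O(m^{1/2}k^{-1/3})$ choices for
$|x|\ll\sqrt m$, and then $O(k)$ choices for $u_1$. A given $k$ divides
$O(m/(Kk)^2)$ of the possible nonzero $w$. The total is therefore
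$$
\ll m^{d-2}\sum_{k\ge1}k^{2/3}\,\frac{m}{K^2k^2}\ll\frac{m^{d-1}}{K^2}.
$$
\end{proof}

\section{Proof of Theorem~\ref{Thm:maps}(i)}\label{Sec:Maps}

By Lemmas~\ref{Lemma:enc} and~\ref{Lemma:tail}(a), the schemes that are not
principal contribute $O(m^{d-3/2})$ to (\ref{enc}).

Let $S$ be principal. Let $\mu_m$ be the measure that puts mass
$1/(\SG(m)N^{d-1})$ at $v/\sqrt N$ for each $v\in A$ with $Q(v)=N$. By
Lemmas~\ref{Lemma:series} and~\ref{Lemma:circle}, $\mu_m$ converges to $J$
against continuous functions of compact support. The bounded function $\psi$ is
continuous off a cone of Lebesgue measure zero, and such a cone has $J$-measure
zero. So $\psi\mu_m$ converges to $\psi J$ in the same sense.
Lemma~\ref{Lemma:tail}(b) shows that $\psi\mu_m$ gives mass $O(K^{-2})$ to the
set $\|v\|>K$. Hence $J(\psi)$ is finite and
\begin{equation}\label{weak}
\int\Psi\psi\,d\mu_m\longrightarrow J(\Psi\psi)
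\quad\text{for every bounded continuous }\Psi .
\end{equation}
Taking $\Psi=1$ and summing over the schemes, we obtain
\begin{equation}\label{main}
W_g(n,m)=\Bigl(\sum_{S\ \text{principal}}\frac{J_S(\psi_S)}{t!\,18^t}\,
\SG_S(m)+o(1)\Bigr)N^{d-1}.
\end{equation}
By Lemmas~\ref{Lemma:lattice}(c) and~\ref{Lemma:series}, this has the form
stated in the theorem. It remains to show that some $J_S(\psi_S)$ is positive.

We first construct one principal map. Double the edges of a perfect matching of
the icosahedron. This gives a 6-regular map of the sphere with 20 triangles and
six digons. Its double cover branched at the centres of the digons has genus 2.
The cover is 6-regular, and its faces are triangles and six vertex-disjoint
quadrilaterals. A connected unbranched cover of that map, of degree $g-1$, has
genus $g$ and $6g-6$ disjoint quadrilaterals. Adding a diagonal to all but $j$
of them gives a principal map of deficiency $j$.

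Let $v_0$ be the period vector of a Delaunay presentation of this map, and let
$v$ be close to $v_0$. The edges of the canonical decomposition of $X(v_0)$
satisfy the angle condition strictly, however the cells are triangulated, so
they still satisfy it in $X(v)$. Give each perturbed cell its planar Delaunay
triangulation. We see that one of the finitely many Delaunay triangulations of
$X(v_0)$ remains Delaunay for $X(v)$. The periods of each of these
triangulations are obtained from $v$ by a linear isomorphism. So, for one of
their schemes, the cone $\{\psi>0\}$ has positive Lebesgue measure. For that
scheme $J(\psi)>0$.

\section{Face-Width and Connectivity}\label{Sec:FW}

We begin with Theorem~\ref{Thm:maps}(ii). Let $S$ be principal and let
$\epsilon>0$. The finite measure $\psi J$ is carried by the open set $U$. So
there is a continuous $\Psi$ with $0\le\Psi\le1$, supported in a compact set
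$\mathcal K\subset U$, such that $J((1-\Psi)\psi)<\epsilon$. By (\ref{weak}),
the points with $v/\sqrt N\notin\mathcal K$ contribute $O(\epsilon N^{d-1})$ to
(\ref{enc}) when $m$ is large.

Suppose that $v/\sqrt N\in\mathcal K$. Then $X(v)$ is the image of a fixed
surface under a piecewise affine homeomorphism that multiplies all lengths by
at least $\delta'\sqrt m$, where $\delta'>0$ depends only on $\mathcal K$. So
every non-contractible closed curve in $X(v)$ has length $\gg\sqrt m$. A closed
curve that meets the graph in $f$ points is homotopic to one of length at most
$2f$, since we can route it through the centres of the faces. The face-width is
therefore $\gg\sqrt m$. The other schemes are negligible and
$W_g(n,m)\gg m^{d-1}$, so Theorem~\ref{Thm:maps}(ii) follows.

\begin{lemma}\label{Lemma:conn}
If $M$ is a principal map of genus $g\ge1$ and face-width at least 6, then its
graph is simple and 6-connected.
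\end{lemma}

\begin{proof}
Let $M^+$ be any triangulation obtained by adding a diagonal to each
quadrilateral. A cycle of $M^+$ of length $b\le5$ is homotopic to a curve that
meets the graph of $M$ in $b$ points. So it is contractible and bounds a disc.
Suppose the disc has $i$ interior vertices, and its interior edges have $x$
ends on the boundary. By Euler's formula it has $3i+2b-3$ edges. Summing
degrees gives $6i+2b+x\le6i+4b-6$, that is,
$$
x\le2b-6.
$$
In particular $b\ge3$, so $M^+$ is simple and has at least seven vertices.

No such disc has an interior vertex. For otherwise take one that does, with as
few triangles as possible. It has no chord and is not a single triangle, so
every boundary vertex meets an interior edge. Then $b\le x\le2b-6$, contrary to
$b\le5$.

Now suppose that a set $Z$ of at most five vertices separates the remaining
vertices of $M$ into nonempty sets $V_1$ and $V_2$. If a diagonal of a
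quadrilateral joins $V_1$ to $V_2$, then both ends of the other diagonal are in
$Z$. So we may choose $M^+$ to have no edge between $V_1$ and $V_2$. Let $Y$ be
the subcomplex of $M^+$ consisting of the vertices, edges and triangles spanned
by $Z$. Every cycle in $Y$ bounds a disc with no interior vertex, and this disc
lies in $Y$. Thus $H_1(Y;\Z/2)=0$, and so the complement of $Y$ in the surface
is connected. But this complement retracts onto the subcomplex spanned by
$V_1\cup V_2$, which is disconnected. This is a contradiction.
\end{proof}

\section{From maps to 6-connected graphs}\label{Sec:Graphs}

A 6-connected graph of genus $h\le g$ has an embedding of genus $h$, and this
is an admissible map. The identities (\ref{euler}) show that $h\ge1$ and
$3n\le m\le3n+6h-6$. If all degrees are at least 7, they also give
$n\le12(h-1)$. This proves Theorem~\ref{Thm:graphs}(iii) and the first
assertion of~(i).

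A map $M$ with a simple graph has $n!/|\Aut M|$ distinct vertex labellings. A
labelled map with a vertex of degree at least 3 differs from its mirror image.
Hence
\begin{equation}\label{upper}
\frac{G_g(n,m;6)}{n!}\le\frac12\sum_{h=1}^gW_h(n,m).
\end{equation}
For the lower bound we use a theorem of Robertson and Vitray~\cite{RV}: a
3-connected graph with an embedding of face-width at least $2g+3$ in the
orientable surface of genus $g$ has genus $g$, and that embedding is unique up
to reflection. Let $W_g^*(n,m)$ be the contribution to $W_g(n,m)$ of the
principal maps of face-width at least $2g+4$. By Lemma~\ref{Lemma:conn},
\begin{equation}\label{lower}
\frac{G_g(n,m;6)}{n!}\ge\frac12W_g^*(n,m),
\end{equation}
and all the graphs counted on the right have genus exactly $g$.

\medskip\noindent{\bf Case 1 ($g=1$)}.
An admissible map is now a 6-regular triangulation. Its flat surface has no
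cone points, so it is the quotient of the tiling by a sublattice of index $n$
in $\E$. Rooted maps correspond bijectively to these sublattices, of which
there are $\sigma_1(n)$. Thus $W_1(n,3n)=\sigma_1(n)/(6n)$.

If the face-width is less than 6, the sublattice contains a nonzero vector $b$
of length less than 12. For each such $b$, the group $\E/\Z b$ is the product
of $\Z$ and a finite cyclic group, so it has $O(1)$ subgroups of index $n$. By
(\ref{upper}) and (\ref{lower}),
$$
\frac{G_1(n;6)}{n!}=\frac{\sigma_1(n)+O(1)}{12n}\sim\frac{\sigma_{-1}(n)}{12}.
$$

\smallskip\noindent{\bf Case 2 ($g\ge2$)}.
Theorem~\ref{Thm:maps}(ii) gives $W_g^*(n,m)\sim W_g(n,m)$. In genus $h$, a map
with the same $n$ and $m$ has deficiency $j-6(g-h)$. So
Theorem~\ref{Thm:maps}(i) gives $W_h(n,m)\ll m^{d-1-8(g-h)}$ for $2\le h<g$.
Also $W_1(n,m)\ll\log n$. Hence the bounds (\ref{upper}) and (\ref{lower})
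agree asymptotically, which proves Theorem~\ref{Thm:graphs}(i).

When we sum over $m$, the term with $j=0$ has order $n^{14g-15}$ and the others
are $O(n^{14g-16})$. For $j=0$ we have $N=n+2g-2$ and
$\SG(m)N^{d-1}=\sigma_{d-1}(N)/\zeta(d)$. So (\ref{main}) gives the asymptotic
formula in Theorem~\ref{Thm:graphs}(ii), with
\begin{equation}\label{cJ}
c_g=\frac{J_g}{2\zeta(d)}>0,\qquad
J_g=\sum_{S\ \text{principal}}\frac{J_S(\psi_S)}{t!\,18^t}.
\end{equation}

\section{A formula for $c_g$}\label{Sec:cg}

Let $g\ge2$, $j=0$ and $d=14(g-1)$. We evaluate $J_g$ by the method that Chen,
M\"oller and Sauvaget~\cite{CMS} used for quadratic differentials. That volumes
of this kind are proportional to intersection numbers is known
\cite{KN,Sau}; we need the exact factor.

For a principal scheme and $v\in U$, the expression $(dz)^6$ defines a
holomorphic 6-differential on $X(v)$ whose zeros are all simple. Let
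$\mathcal H$ be the moduli space of such differentials on curves of genus $g$.
The periods are local holomorphic coordinates on $\mathcal H$ \cite{BCGGM}.
Every point of $\mathcal H$ arises from each of its Delaunay triangulations in
$t!\,18^t$ ways, and $J(\psi)=d\int_{Q\le1}\psi\,dv$ by homogeneity. So $J_g$
is $d$ times the volume of the part $Q\le1$ of the orbifold $\mathcal H$.

We project this volume to $\mathbb P\mathcal H=\mathcal H/\C^*$. Near a given
point, choose linear coordinates in which $Q=\sum_i\pm|z_i|^2$ and the point is
represented by $(1,0,\dots,0)$. By Lemma~\ref{Lemma:lattice}(b), $\Lambda$ is
unimodular, so $dv$ is $2^d$ times Lebesgue measure in the $z_i$. Write
$z=z_1(1,y)$. Multiplying the periods by $\omega$ does not change the
differential, so the fibre over $y=0$ is the sector $|z_1|\le1$,
$0\le\arg z_1<\pi/3$. The projected density at $y=0$, multiplied by $d$, is
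$$
d\,2^d\int_{\text{sector}}|z_1|^{2d-2}=\frac{2^d\pi}{6}.
$$
The function $Q^6$ is a Hermitian metric on the tautological bundle
$\mathcal O(-1)$ over $\mathbb P\mathcal H$. Its Chern form is
$-\frac{6i}{2\pi}\partial\bar\partial\log Q(1,y)$, and the top power of this
form has density $\pm(6/\pi)^{d-1}(d-1)!$ at $y=0$. The sign depends only on
the signature of $Q$, so it is constant on the connected space $\mathcal H$.

Let $\varpi$ be the universal curve over $\Mbar_g$, let $K_\varpi$ be its
relative dualizing sheaf, and put $E_k=\varpi_*K_\varpi^{\otimes k}$. Then
$\mathbb P\mathcal H$ is dense and open in the bundle $\mathbb P(E_6)$ of
lines. Costantini, M\"oller and Zachhuber \cite[Theorem~1.4]{CMZ} proved that,
on a projectivized stratum of $k$-differentials of finite area, the top power
of the Chern form of the area metric integrates to the top self-intersection
number of $\mathcal O(-1)$ on the compactified stratum. (They label the zeros,
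which multiplies both numbers by $(12g-12)!$.) On $\mathbb P(E_6)$ this
intersection number is, up to sign, $I_g=\int_{\Mbar_g}c(E_6^\vee)^{-1}$.
Therefore
$$
J_g=\frac{(2\pi/6)^d}{(d-1)!}\,|I_g|.
$$
Since $2\zeta(d)=(2\pi)^d|B_d|/d!$, formula (\ref{cJ}) becomes
$c_g=d\,|I_g|/(6^d|B_d|)$.

Mumford's Grothendieck--Riemann--Roch calculation \cite{Mum} gives
$$
\operatorname{ch}_i(E_6)=\operatorname{ch}_i(E_1)
+(1^i+\dots+5^i)\,\kappa_i/i!\qquad(i\ge1),
$$
and also $c(E_1^\vee)^{-1}=c(E_1)=1+\lambda_1+\dots+\lambda_g$. Substituting
these in $c(E_6^\vee)^{-1}=\exp\sum_{i\ge1}(i-1)!\operatorname{ch}_i(E_6)$
proves (\ref{cg}). The integral is rational, and Faber's algorithm~\cite{Fab}
computes it for any given $g$.

On $\Mbar_2$ the classes $\kappa_1^3$, $\kappa_1\kappa_2$, $\kappa_3$,
$\lambda_1\kappa_1^2$, $\lambda_1\kappa_2$, $\lambda_2\kappa_1$ have the
degrees $\frac{43}{2880}$, $\frac1{240}$, $\frac1{1152}$, $\frac{19}{2880}$,
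$\frac1{480}$, $\frac7{5760}$. Hence
$$
I_2=\int_{\Mbar_2}\Bigl(\frac{3375\kappa_1^3+2475\kappa_1\kappa_2+450\kappa_3}{6}
+\frac{225\lambda_1\kappa_1^2+55\lambda_1\kappa_2}{2}+15\lambda_2\kappa_1\Bigr)=11.
$$
With $B_{14}=7/6$ this gives $c_2=22/6^{13}$, and the proof of
Theorem~\ref{Thm:graphs} is complete.

\section{Remarks on the Remaining Cases}\label{Sec:Rem}

One would like a formula for every $k$ and every surface. Two parts of that
problem are not covered here, and the expectations stated below are not proved.
\begin{itemize}
\item For $k=4$ and $k=5$ there may be linearly many vertices of degree less
than~6, so our encoding has no bounded dimension. Already the 5-connected
planar triangulations are exponentially numerous~\cite{GWW}. We expect
(\ref{old}) to hold for these two values of $k$, with new constants.
\item On a nonorientable surface a ring in the proof of Lemma~\ref{Lemma:tail}
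can be a M\"obius band. Its vectors $w$ and $u$ are then confined to two
perpendicular lines, and summing the $m/|w|$ choices of $u$ over $w$ produces a
logarithm. We therefore expect the number of 6-connected graphs on such a
surface to contain powers of $\log n$.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{Alt} A. Altshuler, Construction and enumeration of regular maps on the
torus, \emph{Discrete Math.} 4 (1973), 201--217.
\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and
M. M\"oller, Strata of $k$-differentials, \emph{Algebr. Geom.} 6 (2019),
196--233.
\bibitem{BG} E. A. Bender and Z. Gao, Asymptotic enumeration of labelled graphs
by genus, \emph{Electron. J. Combin.} 18 (2011), P13; arXiv:0912.4670.
\bibitem{BGW} E. A. Bender, Z. Gao and N. C. Wormald, The number of labeled
2-connected planar graphs, \emph{Electron. J. Combin.} 9 (2002), R43.
\bibitem{BS} A. I. Bobenko and B. A. Springborn, A discrete Laplace--Beltrami
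operator for simplicial surfaces, \emph{Discrete Comput. Geom.} 38 (2007),
740--756.
\bibitem{CFGMN} G. Chapuy, \'E. Fusy, O. Gim\'enez, B. Mohar and M. Noy,
Asymptotic enumeration and limit laws for graphs of fixed genus,
\emph{J. Combin. Theory Ser. A} 118 (2011), 748--777.
\bibitem{CMS} D. Chen, M. M\"oller and A. Sauvaget, Masur--Veech volumes and
intersection theory: the principal strata of quadratic differentials,
arXiv:1912.02267.
\bibitem{CMZ} M. Costantini, M. M\"oller and J. Zachhuber, The area is a good
enough metric, arXiv:1910.14151.
\bibitem{Dav} H. Davenport, \emph{Analytic Methods for Diophantine Equations
and Diophantine Inequalities}, 2nd ed., Cambridge University Press, 2005.
\bibitem{Eng} P. Engel, Hurwitz theory of elliptic orbifolds, I,
arXiv:1706.06738.
\bibitem{EGS} P. Engel, J. Goedgebeur and P. Smillie, Exact enumeration of
fullerenes, arXiv:2304.01655.
\bibitem{ES} P. Engel and P. Smillie, The number of convex tilings of the
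sphere by triangles, squares, or hexagons, arXiv:1702.02614.
\bibitem{Fab} C. Faber, Algorithms for computing intersection numbers on moduli
spaces of curves, with an application to the class of the locus of Jacobians,
in \emph{New Trends in Algebraic Geometry}, Cambridge University Press, 1999,
93--109.
\bibitem{GWW} Z. Gao, I. M. Wanless and N. C. Wormald, Counting 5-connected
planar triangulations, \emph{J. Graph Theory} 38 (2001), 18--35.
\bibitem{GN} O. Gim\'enez and M. Noy, Asymptotic enumeration and limit laws of
planar graphs, \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.
\bibitem{KMS} M. Kang, M. Mo{\ss}hammer and P. Spr\"ussel, Phase transitions in
graphs on orientable surfaces, arXiv:1708.07671.
\bibitem{KN} V. Koziarz and D.-M. Nguyen, Variation of Hodge structure and
enumerating tilings of surfaces by triangles and squares, arXiv:2007.04185.
\bibitem{MS} H. Masur and J. Smillie, Hausdorff dimension of sets of nonergodic
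measured foliations, \emph{Ann. of Math.} 134 (1991), 455--543.
\bibitem{McS} C. McDiarmid and S. Saller, Classes of graphs embeddable in
order-dependent surfaces, arXiv:2106.06775.
\bibitem{Mum} D. Mumford, Towards an enumerative geometry of the moduli space
of curves, in \emph{Arithmetic and Geometry II}, Birkh\"auser, 1983, 271--328.
\bibitem{Neg} S. Negami, Uniqueness and faithfulness of embedding of toroidal
graphs, \emph{Discrete Math.} 44 (1983), 161--180.
\bibitem{Ngu} D.-M. Nguyen, Volume forms on moduli spaces of $d$-differentials,
\emph{Geom. Topol.} 26 (2022).
\bibitem{RV} N. Robertson and R. Vitray, Representativity of surface
embeddings, in \emph{Paths, Flows, and VLSI-Layout}, Springer, 1990, 293--328.
\bibitem{Sau} A. Sauvaget, Volumes of moduli spaces of flat surfaces,
arXiv:2004.03198.
\bibitem{Thu} W. P. Thurston, Shapes of polyhedra and triangulations of the
sphere, \emph{Geom. Topol. Monogr.} 1 (1998), 511--549.
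\end{thebibliography}

\end{document}
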